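# Exact critical conditions for plane-wave yrast states of a two-component Bose gas in a ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Plane-wave states produce cusps in the mean-field yrast spectrum of a two-component Bose gas in a ring. For asymmetric interactions, the critical curves at which they become yrast states have been obtained only perturbatively or numerically. We determine these curves exactly whenever $\gamma_{AA}+\gamma_{BB}\le2\gamma_{AB}$, for every concentration and winding number. In this regime a plane wave is a global minimum at fixed angular momentum if and only if an explicit $2\times2$ matrix inequality has a solution. The proof rests on a new sharp inequality for functions on a circle. When equal intra-component interactions exceed the inter-component interaction, we prove that the onset is continuous below one explicit minority concentration and discontinuous above another. We also find the asymptotic form of the critical coupling, including its prefactor. It diverges as an inverse square near the excluded rational concentrations. For almost every concentration, the number of plane-wave yrast states grows as $\gamma^{1/6+o(1)}$.

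## I. INTRODUCTION

Bloch traced the persistence of superflow in a ring to the shape of the yrast spectrum, the least energy available at a given angular momentum per particle $l\hbar$ [1]. In natural units this spectrum is
$$E_0(l)=l^2+e_0(l),\tag{1}$$
where $e_0$ is even and has unit period. Cusps of $e_0$ can create local minima of $E_0$, which protect a current against decay.

A mixture of two components $A$ and $B$ can have cusps at fractional $l$ [2–5], and persistent currents in such mixtures have been observed [6]. The fractional cusps come from plane-wave states in which the two components have different winding numbers. For SU(2)-symmetric interactions, Wu and Zaremba located them using a family of elliptic-function solutions of the Gross-Pitaevskii (GP) equations [4].

Much less is established for asymmetric interactions. Wu *et al.* [7] derived critical conditions from the second variation of the energy, but left open whether these local conditions decide global minimality. The role of arithmetic in selecting among plane waves was noted in Refs. [7,8]. Recently, Tang, Huang, Zhang, Wu and Zaremba [9] solved the GP equations numerically for intra- and inter-component couplings in the ratio $1+\kappa$. For $\kappa<0$ they found agreement with Ref. [7] and a continuous onset of the plane waves. For $\kappa>0$ they found branch crossings, and critical curves with asymptotes at certain rational concentrations, which they explained by an energy argument.

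Here we treat the global minimization analytically. Theorem 1 gives the exact phase diagram of plane-wave yrast states for all $\kappa\le0$, and more generally on a half-space of three independent couplings. Theorem 2 shows that for every $\kappa>0$ the local condition is exact at small minority concentration and fails at larger concentration. Theorem 3 gives the strong-coupling laws for $\kappa>0$ with explicit error bounds.

Section II defines the problem. Section III proves the single-component inequality on which the method depends. The critical conditions are derived in Sec. IV, and Sec. V summarizes them.

## II. STATEMENT OF THE PROBLEM

Let $x_A+x_B=1$ be the concentrations, with $0<x_B\le1/2$, and write $\langle f\rangle=(2\pi)^{-1}\int_0^{2\pi}f\,d\theta$. Wave functions are $2\pi$-periodic, belong to $H^1$, and satisfy $\langle|\psi|^2\rangle=1$. We define
$$T=\langle|\psi'|^2\rangle,\qquad L=\langle\operatorname{Im}\psi^*\psi'\rangle,\qquad \eta=|\psi|^2-1,\qquad V=\langle\eta^2\rangle.\tag{2}$$
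After the interaction energy of the uniform gas is subtracted, the functional of Ref. [9] becomes
$$E=\sum_sx_sT_s+\frac12\sum_{ss'}x_sx_{s'}\gamma_{ss'}\langle\eta_s\eta_{s'}\rangle.\tag{3}$$
An yrast state minimizes $E$ at fixed $l=x_AL_A+x_BL_B$, and the minimum is $E_0(l)$. The couplings $\gamma_{ss'}=\gamma_{s's}$ are arbitrary real numbers, and we set
$$\Delta=\gamma_{AA}+\gamma_{BB}-2\gamma_{AB}.$$
The model of Ref. [9] is the special case
$$\gamma_{AB}=\gamma>0,\qquad\gamma_{AA}=\gamma_{BB}=\alpha\gamma,\qquad\alpha=1+\kappa,\tag{4}$$
for which $\Delta=2\kappa\gamma$.

We will use two standard compactness facts. They follow from the bound $V\le\max|\psi|^2\le1+C\sqrt T$ and the continuity of $L$ and the interaction energy under weak $H^1$ convergence. First, yrast states exist. Second, if the couplings converge at fixed $x_B$ and $l$, a subsequence of the corresponding yrast states converges in $H^1$ to an yrast state of the limiting problem.

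Let $\phi_k=e^{ik\theta}$. The state $(\phi_0,\phi_k)$ has $l=kx_B$ and $E=x_Bk^2$. By boosts and inversion, every plane-wave state with unequal winding numbers reduces to one of these with $k\ge1$. Our problem is to decide when it is an yrast state.

For real $c$, put
$$c_A=c,\qquad c_B=k-c,\qquad g_s=c_s^2-\tfrac14,\qquad G_s=g_s/x_s,\tag{5}$$
and define
$$M(c)=\begin{pmatrix}\frac12\gamma_{AA}-G_A&\frac12\gamma_{AB}\\[2pt] \frac12\gamma_{AB}&\frac12\gamma_{BB}-G_B\end{pmatrix},\qquad I_k=\{c:\ M(c)\ge0\}.\tag{6}$$
Here $M\ge0$ means positive semidefinite. For each vector $y\ne0$, the function $y^TM(c)y$ is a strictly concave quadratic in $c$. Thus $I_k$ is empty or a compact interval $[c_-,c_+]$, and $M$ is positive definite in its interior.

With $\Omega=2c$, the equation $\det M=0$ is the quartic for the perturbative slopes $\Omega$ derived in Ref. [7]. We therefore call $I_k\ne\emptyset$ the *local condition*.

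## III. ANALYTIC METHOD

We will split $E$ into two single-component functionals and a remainder governed by $M$. To control the single-component terms, we first need two properties of cnoidal waves.

**Lemma 1.** *Let $U$ be a real, nonconstant, $2\pi$-periodic function with zero mean that solves*
$$U''=3(U^2-Q)-\omega U,\qquad Q=\langle U^2\rangle.\tag{7}$$
*Then $1-\omega\le3Q$, and $U'^2\ge2Q$ at every zero of $U$.*

*Proof.* The function $W=U/2-\omega/12$ satisfies $W''=6W^2-g_2/2$ with $g_2=\omega^2/12+3Q$. Hence $W'^2=4W^3-g_2W-g_3$ for a real constant $g_3$. A nonconstant real periodic solution oscillates between the lower two of three distinct real roots of this cubic. Up to translation it is therefore $\wp(\theta+i\beta)$, where $\wp$ is the Weierstrass function of a rectangular lattice with imaginary period $2i\beta$, $\beta>0$.

Suppose first that the least period of $U$ is $2\pi$. Put $z=e^{-2\beta}$ and $\sigma_j(n)=\sum_{d|n}d^j$, and introduce the Eisenstein series
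$$\mathcal E_2=1-24\sum_{n\ge1}\sigma_1(n)z^n,\quad \mathcal E_4=1+240\sum_{n\ge1}\sigma_3(n)z^n,\quad \mathcal E_6=1-504\sum_{n\ge1}\sigma_5(n)z^n.$$
We use the classical formulas [10]
$$g_2=\mathcal E_4/12,\qquad g_3=\mathcal E_6/216,\qquad\langle W\rangle=-\mathcal E_2/12,$$
and Ramanujan's identities [11], in which $D=z\,d/dz$:
$$12D\mathcal E_2=\mathcal E_2^2-\mathcal E_4,\qquad3D\mathcal E_4=\mathcal E_2\mathcal E_4-\mathcal E_6.$$
The condition $\langle U\rangle=0$ gives $\omega=\mathcal E_2$. Consequently
$$3Q=\frac{\mathcal E_4-\mathcal E_2^2}{12}=-D\mathcal E_2,\qquad U'^2\big|_{U=0}=\frac{3\mathcal E_2\mathcal E_4-\mathcal E_2^3-2\mathcal E_6}{108}=-\frac23D^2\mathcal E_2.$$
In series form,
$$1-\omega=24\sum\sigma_1(n)z^n,\qquad Q=8\sum n\,\sigma_1(n)z^n,\qquad U'^2\big|_{U=0}=16\sum n^2\sigma_1(n)z^n.$$
Both inequalities hold term by term.

If the least period is $2\pi/j$, write $U(\theta)=j^2U_1(j\theta)$. Then $\omega=j^2\omega_1$ and $Q=j^4Q_1$. The result for $U_1$ gives $\omega\ge j^2-3Q/j^2\ge1-3Q$, and $U'^2\ge2j^2Q$ at the zeros. ∎

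**Lemma 2.** *Let $c$ be real and $g=c^2-\frac14$. Every normalized $\psi$ satisfies*
$$\mathcal F_c[\psi]\equiv T+g\,(V+2L^2)-2cL\ \ge\ 0.\tag{8}$$
*If $g\ne0$, equality holds only for constant $\psi$.*

*Proof.* By complex conjugation we may take $c\ge0$. For $g=0$ the claim is $T\ge L$. This follows from the Fourier series of $\psi$, because $m^2\ge m$ for every integer $m$.

Let $g\ne0$. Since $g\ge-1/4$ and $L^2\le T$, we have $\mathcal F_c\ge T/2-C(1+\sqrt T)$. A minimizer $\psi$ therefore exists. Constants give $\mathcal F_c=0$, so it suffices to show that a nonconstant minimizer would have $\mathcal F_c>0$.

Write
$$X=T-L^2,\qquad Z=2cL-(1+2g)L^2,\qquad\mathcal F_c=X+gV-Z.$$
Set $w=c-2gL$ and $\chi=e^{-iw\theta}\psi$. The Euler-Lagrange equation is
$$-\chi''+2g\eta\chi=\lambda\chi,\tag{9}$$
with $\lambda$ real. Its current $\mathcal J=\operatorname{Im}\chi^*\chi'$ is constant and equals $L-w$. Hence
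$$\mathcal J^2=c^2-(1+2g)Z,\qquad\langle|\chi'|^2\rangle=X+\mathcal J^2,\qquad\lambda=X+\mathcal J^2+2gV.\tag{10}$$

If $\eta\equiv0$, constancy of the current makes $\psi$ a multiple of some $\phi_m$. Then $\mathcal F_c=(1+2g)m^2-2cm$. This is positive for $m\ne0$, because $1+2g-2c=2(c-\frac12)^2>0$.

Now suppose $\eta\not\equiv0$, so that $X,V>0$. Equation (9) gives $(|\chi'|^2)'=(2g\eta-\lambda)\eta'$. We integrate and fix the constant by averaging:
$$|\chi'|^2=g\eta^2-\lambda\eta+X+\mathcal J^2-gV.$$
Substitution into $\eta''=2|\chi'|^2+2(2g\eta-\lambda)(1+\eta)$ yields
$$\eta''=6g(\eta^2-V)-4(\lambda-g)\eta.$$
Thus $U=2g\eta$ solves Eq. (7), with
$$Q=4g^2V,\qquad\omega=4(\lambda-g)=1+4[X+2gV-(1+2g)Z].$$
The identity $(1+\eta)|\chi'|^2=\eta'^2/4+\mathcal J^2$ also shows that $U'^2=16g^2(X-gV)$ wherever $U=0$. Lemma 1 now gives
$$X+g(2+3g)V\ge(1+2g)Z,\tag{11}$$
$$X\ge(g+\tfrac12)V.\tag{12}$$

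For $g>0$, these inequalities imply
$$(1+2g)\mathcal F_c\ge g\,[2X-(1+g)V]\ge g^2V>0.$$

For $-1/4\le g<0$, we instead use Eq. (11) to eliminate $V$:
$$(2+3g)\mathcal F_c\ge(1+3g)X-(1+g)Z.$$
If $L\le0$, then $Z\le0$ and the right side is positive. If $L>0$, the bound $X\ge L-L^2$ shows that it is at least
$$2(\tfrac12-c)^3L+2g^2L^2>0.$$
This covers all cases. ∎

For $|c|\le1/2$, Eq. (8) strengthens the $L^4$ case of the sharp magnetic-ring inequality of Dolbeault, Esteban, Laptev and Loss [12], in the range where constants are optimal. We need both the range $|c|>1/2$ and the additional term $2gL^2$.

The coefficient 2 in that term cannot be changed. For $\psi=\sqrt{1-L}+\sqrt L\,e^{i\theta}$ one has $\mathcal F_c=(1+2g-2c)L$, which is $O(g^2)$ as $c\to1/2$. Any other coefficient would violate the inequality for one sign of $g$.

## IV. CRITICAL CONDITIONS AND PHASE DIAGRAMS

We begin with one necessary and one sufficient condition, both valid for arbitrary couplings.

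**Proposition.**

*(i) If $(\phi_0,\phi_k)$ is an yrast state, then $I_k\ne\emptyset$.*

*(ii) If some $c\in I_k$ has $G_A+G_B\le0$, then $(\phi_0,\phi_k)$ is an yrast state. Unless $c_A=c_B=1/2$, it is the only yrast state at $l=kx_B$, up to constant phases.*

*Proof of (i).* For integers $J_s$ and real $a_s,b_s$ with $|a_s|<1$, consider
$$\psi_s=\sqrt{1+a_s\cos\theta}\;e^{i(J_s\theta+b_s\sin\theta)}.\tag{13}$$
Direct integration gives
$$L_s=J_s+\tfrac12a_sb_s,\qquad T_s=\tfrac14\Big(1-\sqrt{1-a_s^2}\Big)+J_s^2+J_sa_sb_s+\tfrac12b_s^2.\tag{14}$$
Take $(J_A,J_B)=(0,k)$. Then $l-kx_B=\mathcal B/2$ exactly, and $E-x_Bk^2=\mathcal A/2+O(a^4)$, where
$$\mathcal B=\sum_sx_sa_sb_s,\qquad\mathcal A=\sum_sx_s\big(\tfrac14a_s^2+b_s^2+2J_sa_sb_s\big)+\tfrac12\sum_{ss'}x_sx_{s'}\gamma_{ss'}a_sa_{s'}.$$
Minimality requires $\mathcal A\ge0$ on the cone $\mathcal B=0$.

It follows that $\mathcal A-2c\mathcal B\ge0$ for some $c$. This is a form of Finsler's lemma [13], and we include the short argument. Suppose $\mathcal B(\mathbf u)=1$ and $\mathcal B(\mathbf w)=-1$. The equation $\mathcal B(\mathbf u+s\mathbf w)=0$ has two real roots with $s_+s_-=-1$. Adding the inequalities $\mathcal A(\mathbf u+s_\pm\mathbf w)\ge0$ with weights $|s_\mp|$ gives $\mathcal A(\mathbf u)\ge-\mathcal A(\mathbf w)$. Any $2c$ between $\sup[-\mathcal A(\mathbf w)]$ and $\inf\mathcal A(\mathbf u)$ then works.

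Finally, with $y_s=x_sa_s$,
$$\mathcal A-2c\mathcal B=y^TM(c)y+\sum_sx_s[b_s-(c-J_s)a_s]^2.\tag{15}$$
Choosing $b_s=(c-J_s)a_s$ shows that $M(c)\ge0$.

*Proof of (ii).* For an arbitrary state, define
$$\tilde\psi_A=\psi_A,\qquad\tilde\psi_B=e^{ik\theta}\psi_B^*,\qquad P_s=x_sL[\tilde\psi_s],\qquad y_s=x_s\eta_s.$$
Then $l-kx_B=P_A-P_B$ and $T_B=k^2-2kL[\tilde\psi_B]+T[\tilde\psi_B]$. The interaction energy equals $\sum_sx_sg_sV_s+\langle y^TMy\rangle$. Combining these relations gives the exact identity
$$E-x_Bk^2=2c\,(l-kx_B)+\sum_sx_s\mathcal F_{c_s}[\tilde\psi_s]+\langle y^TMy\rangle-2\sum_sG_sP_s^2.\tag{16}$$

At $l=kx_B$ we have $P_A=P_B=P$, and the last term becomes $-2(G_A+G_B)P^2\ge0$. The other terms are nonnegative by Lemma 2 and $M\ge0$. Hence $E\ge x_Bk^2$.

Equality forces both $\mathcal F_{c_s}$ to vanish. Unless $c_A=c_B=1/2$, at least one $g_s$ is nonzero. The corresponding $\tilde\psi_s$ is then constant, so $P=0$. The other function is also constant: by Lemma 2 if its $g$ is nonzero, and because $T=2cL=0$ otherwise. ∎

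Effective single-component couplings also appear in Ref. [4], where the two densities are assumed to be linearly related. Equation (16) holds for all states and so can be used to prove global minimality.

### A. $\kappa\le0$

We treat the whole half-space $\Delta\le0$.

**Theorem 1.** *Let $\gamma_{AA}+\gamma_{BB}\le2\gamma_{AB}$ and $k\ge1$.*

*(a) The state $(\phi_0,\phi_k)$ is an yrast state if and only if $I_k\ne\emptyset$.*

*(b) Suppose $I_k\neq\emptyset$, and either $k\ge2$ or $\Delta<0$. Then the yrast state at $l=kx_B$ is unique up to constant phases, even on the critical curve. Yrast states at couplings approaching the given ones converge to it in $H^1$, up to these phases.*

*(c) If $I_k=[c_-,c_+]$ with $c_-<c_+$, the spectrum has a cusp at $l=kx_B$. Its left and right derivatives are $2c_-$ and $2c_+$.*

*Proof.* Testing $M(c)\ge0$ on the vector $(1,-1)$ gives
$$G_A+G_B\le\Delta/2\le0.\tag{17}$$
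The necessary and sufficient conditions of the Proposition therefore coincide, which proves (a).

The exceptional case $c_A=c_B=1/2$ requires $k=1$ and, by Eq. (17), $\Delta=0$. This gives uniqueness in (b). Convergence then follows from the compactness stated in Sec. II.

For (c), take $c$ in the interior of $I_k$. Then $M(c)$ is positive definite, so $G_A+G_B<0$. On the line $P_A-P_B=\delta$, the last term of Eq. (16) is consequently at least $-C\delta^2$, with $C$ depending on $c$. Hence
$$E_0(kx_B+\delta)\ge x_Bk^2+2c\delta-C\delta^2.\tag{18}$$

For the opposite bound, let $c=c_\pm$ and let $y$ be a null vector of $M(c)$. Use the states (13) with $x_sa_s=\varepsilon y_s$ and $b_s=(c-J_s)a_s$. Equation (15) gives $\mathcal A=2c_\pm\mathcal B$, and
$$\mathcal B=-\frac{\varepsilon^2}{2}\frac{d}{dc}\,y^TM(c)y.$$
By strict concavity, $\mathcal B$ is positive at $c_+$ and negative at $c_-$. Thus $E_0(kx_B+\delta)\le x_Bk^2+2c_\pm\delta+O(\delta^2)$ for small $\delta$ with $\pm\delta>0$. Dividing this bound and Eq. (18) by $\delta$, then letting $\delta\to0^\pm$ and $c\to c_\pm$, proves (c). ∎

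Part (b) proves the continuous evolution assumed in the perturbative approach and observed numerically in Ref. [9]. Part (c) shows that the perturbative slopes are those of the true spectrum. By Eq. (1), the state $(\phi_\mu,\phi_{\mu+k})$ therefore gives a local minimum of $E_0$ whenever $c_-<-\mu<c_+$.

The phase diagram can be written in one formula. For $\gamma_{AB}>0$, the condition $M\ge0$ holds exactly when $M_{AA}\ge t\gamma_{AB}/2$ and $M_{BB}\ge\gamma_{AB}/(2t)$ for some $t>0$. It is also preserved when either $|c_s|$ is reduced. For $\Delta\le0$, it follows that $(\phi_0,\phi_k)$ is an yrast state if and only if
$$\boxed{\,k\le\mathcal K\equiv\frac12\max_{t>0}\left[\sqrt{1+2x_A(\gamma_{AA}-t\gamma_{AB})}+\sqrt{1+2x_B(\gamma_{BB}-\gamma_{AB}/t)}\right].}\tag{19}$$
The maximum is over those $t$ for which both radicands are nonnegative. If there is no such $t$, no $k$ qualifies.

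As a check, Ref. [9] reports the $k=2$ threshold $\gamma\simeq11.2$ for $\kappa=-0.1$ and $x_B=0.02$. At these values Eq. (19) gives $\mathcal K\simeq2.00$, attained near $t=0.38$.

We can also locate the top of each phase. In the model (4), let $-1<\kappa<0$ and $k\ge2$. Then $(\phi_0,\phi_k)$ is an yrast state for some $\gamma>0$ if and only if
$$\sqrt{x_B/x_A}\le t_0\big(k-\sqrt{k^2-1}\big),\qquad t_0=\frac{1-\sqrt{1-\alpha^2}}{\alpha}.\tag{20}$$

To prove necessity, test $M$ on $(1,-t)$ with $t_0\le t\le1$. Since $\alpha(1+t^2)\le2t$, this gives $G_A+t^2G_B\le0$. That inequality has a solution $c$ exactly when $\xi+\xi^{-1}\ge2k$, where $\xi=\sqrt{x_B/x_A}/t$. At $t=1$ we have $\xi\le1$, so continuity in $t$ yields Eq. (20).

Conversely, assume Eq. (20), and let $c$ be the larger root of $G_A+t_0^2G_B=0$. It is at least $k/(1+\xi^2)\ge1$, so $G_A>0$. The choice $\gamma=2G_A/(\alpha-t_0)>0$ gives $M_{AA}=\gamma t_0/2$ and $M_{BB}=\gamma/(2t_0)$. Hence $M\ge0$.

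### B. $\kappa>0$

We now use the model (4) with $\alpha>1$. Its interaction matrix is positive definite, so a plane-wave yrast state remains one as $\gamma$ increases [9]. For $k\ge2$, let $\gamma_k$ be the least coupling at which $(\phi_0,\phi_k)$ is an yrast state, with $\gamma_k=\infty$ if there is none. Let $\gamma_k^{\rm loc}$ be the least coupling at which $I_k\ne\emptyset$. It is positive and finite, and the Proposition gives $\gamma_k\ge\gamma_k^{\rm loc}$.

The thresholds satisfy $\gamma_k\le\gamma_{k+1}$. Indeed, a state with $l=kx_B$ and $E<x_Bk^2$ has $L_B<k$. Multiplying $\psi_B$ by $e^{i\theta}$ produces a state with $l=(k+1)x_B$ and energy $E+x_B(2L_B+1)<x_B(k+1)^2$.

At $\gamma=\gamma_k^{\rm loc}$, the largest value over $c$ of the lower eigenvalue of $M(c)$ is zero. At the maximizing $c$, the null vector has the form $(1,-t)$ with $t>0$. The null-vector equations and stationarity in $c$ read
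$$G_A=\frac\gamma2(\alpha-t),\qquad G_B=\frac\gamma2\Big(\alpha-\frac1t\Big),\qquad\frac{c_A}{x_A}=t^2\frac{c_B}{x_B}.\tag{21}$$
In particular $c_A,c_B>0$. Put $h(c)=c-1/(4c)$ and $h_s=h(c_s)$, and define at this point
$$\Lambda=\sum_s\frac{h_s^2-4c_sh_s}{2x_s}+\frac{3(th_A+h_B)^2}{2(t^2x_A+x_B)+3t/\gamma}.\tag{22}$$

Finally, let $\tau=\alpha-\sqrt{\alpha^2-1}$. On $(0,1/2)$ the function $h(c)+\tau^2h(k-c)$ increases from $-\infty$ to a positive value. Call its zero $c_*$, and set
$$r_*=\frac{\tau^2c_*}{k-c_*},\qquad r^*=\frac1{(2k-1)\alpha^2}.\tag{23}$$

**Theorem 2.** *Let $\kappa>0$, $k\ge2$ and $r=x_B/x_A$.*

*(a) If $r\le r_*$, then $\gamma_k=\gamma_k^{\rm loc}$. The yrast states at $l=kx_B$ converge to the plane wave, up to constant phases, as $\gamma\uparrow\gamma_k$.*

*(b) If $\Lambda<0$, then $\gamma_k>\gamma_k^{\rm loc}$. This is always the case for $r\ge r^*$.*

*(c) If $\gamma_k^{\rm loc}<\gamma_k<\infty$, the onset is discontinuous. As $\gamma\uparrow\gamma_k$, the yrast states stay a finite $H^1$ distance from the plane wave, and a second yrast state exists at $\gamma_k$.*

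*Proof of (a).* By the Proposition and compactness, it suffices to show that $G_A+G_B\le0$ at the point (21). We assume $G_A+G_B>0$ and deduce $r>r_*$.

Equation (21) gives $t>\tau$ and $r=t^2c_B/c_A$. If $c_B\ge c_*$, then $r>r_*$ at once.

If $c_B<c_*$, then $G_B<0$, so $t<1$. Also $h_A>0$ and
$$0<G_A+G_B=\frac{c_B}{x_B}(t^2h_A+h_B).$$
Hence $h_A+h_B>0$, which is equivalent to $c_Ac_B>1/4$. The inequality $G_A+G_B>0$ can itself be written as $r>R(c_B)$, where
$$R(c)=\frac{1/4-c^2}{(k-c)^2-1/4}.$$
The derivative $R'$ has the sign of $1/4-c(k-c)$, which is negative on $[c_B,c_*]$. Therefore $r>R(c_*)=r_*$.

*Proof of (b).* We construct a lower-energy state at $\gamma_k^{\rm loc}$. Take $\tilde\psi_s=\sqrt{1+\eta_s}\,e^{i\varphi_s}$, where, with the index suppressed,
$$\eta=a\cos\theta+b\cos2\theta,\qquad u=1-\big\langle(1+\eta)^{-1}\big\rangle^{-1},\qquad\varphi'=\frac Lu\Big(1-\frac{1-u}{1+\eta}\Big).$$
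This function is periodic and has angular momentum $L$. Its kinetic energy is $T=F+L^2/u$, with $F=\langle\eta'^2/[4(1+\eta)]\rangle$. For $b=O(a^2)$, expansion gives
$$u=\tfrac12(a^2+b^2)-\tfrac34a^2b+\tfrac18a^4+o(a^4),\qquad F=\tfrac14u+\tfrac38b^2+o(a^4).$$

For small $P>0$, choose $L[\tilde\psi_s]=P/x_s$ and $a_s^2=2P/(x_sc_s)$, with $a_A$ and $a_B$ of opposite signs. Then $l=kx_B$ exactly, and $L-cu=O(P^2)$ for each component. Consequently
$$\mathcal F_c=F-\frac u4+g(V-u)+2gL^2+\frac{(L-cu)^2}{u}=\frac38(b+ga^2)^2+\frac18g^2a^4+o(P^2).$$
By Eq. (21), $(x_Aa_A,x_Ba_B)$ is a null vector of $M$. Only the second harmonics then contribute to the matrix term:
$$\langle y^TMy\rangle=\frac\gamma{4t}(tx_Ab_A+x_Bb_B)^2.$$
We insert these expressions into Eq. (16), use $g_sa_s^2=2Ph_s/x_s$, and minimize the quadratic in $b_A,b_B$. The result is
$$E-x_Bk^2=\Lambda P^2+o(P^2).$$
If $\Lambda<0$, the plane wave is not an yrast state at $\gamma_k^{\rm loc}$.

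By the Cauchy-Schwarz inequality, the last term of Eq. (22) is at most $\frac32\sum_sh_s^2/x_s$. Thus
$$\Lambda\le-\sum_s\frac{h_s}{2c_sx_s},$$
which is negative when both $c_s\ge1/2$. If $c_B<1/2$, Eq. (21) gives $t<1/\alpha$ and hence $r<r^*$. If $c_A<1/2$, it gives $t>\alpha$ and hence $r>1$, which is excluded. So $r\ge r^*$ implies $\Lambda<0$.

*Proof of (c).* Keep $c$ as in Eq. (21). For $\gamma$ near $\gamma_k$, the matrix $M(c)$ is uniformly positive definite. At $l=kx_B$, Eq. (16) then gives
$$E-x_Bk^2\ge C_1(V_A+V_B)-C_2L_A^2,\qquad C_1,C_2>0.$$
If $\psi_A$ is close to a constant in $H^1$, its phase $\varphi_A$ is periodic and $L_A=\langle\eta_A\varphi_A'\rangle$. Therefore $L_A^2\le2V_AT_A$, and $E\ge x_Bk^2$ in a fixed neighborhood of the plane wave. For $\gamma$ just below $\gamma_k$, the yrast states must lie outside this neighborhood. A subsequence converges to a second yrast state at $\gamma_k$. ∎

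For example, when $k=2$ and $\kappa=1$, the onset is continuous for $x_B\le0.02$. It is discontinuous, whenever it occurs, for $x_B\ge1/13$. The latter range includes the crossing found numerically at $x_B=0.2$ in Ref. [9].

We next locate the transitions at strong coupling. The lower eigenvalue of the matrix $\frac12\sqrt{x_sx_{s'}}\,\gamma_{ss'}$ is
$$v^2=\nu\gamma,\qquad\nu=\frac14\Big[\alpha-\sqrt{\alpha^2(x_A-x_B)^2+4x_Ax_B}\Big]>0.\tag{24}$$
Physically, $2v$ is the angular velocity of the slower sound mode. Let $\|x\|$ denote the distance from $x$ to the nearest integer, and define
$$S(l)=\min_{m\in\mathbb Z}\big[x_Ax_Bm^2+2v\|l-mx_B\|\big],\qquad v_k=\frac{x_Ax_B}{2}\max_{1\le j<2k}\frac{j(2k-j)}{\|jx_B\|}.\tag{25}$$
We set $v_k=\infty$ if a denominator vanishes. Each term in $S$ describes a plane wave together with sound waves that supply the missing angular momentum.

**Theorem 3.** *Let $\kappa>0$ and $k\ge2$.*

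*(a) If $v>1/x_B$, then for every $l$,*
$$|e_0(l)-S(l)|\le S(l)\left[2\sqrt{\frac{\pi S(l)}{x_Bv}}+\frac1v\right].\tag{26}$$

*(b) The threshold $\gamma_k$ is finite if and only if $v_k$ is finite. If $2k\le v_k<\infty$, then*
$$v_k-k\le\sqrt{\nu\gamma_k}\le\big(\sqrt{v_k+k}+k\sqrt\pi\big)^2.\tag{27}$$

*Proof.* Write $d_m=\|l-mx_B\|$. We repeatedly use $\sum_sx_sL_s^2-l^2=x_Ax_B(L_B-L_A)^2$.

*Upper bound.* Given $m$, choose $J_A$ so that $\delta=l-J_A-mx_B$ has $|\delta|=d_m$, and set $J_B=J_A+m$. Let $(f_A,f_B)$ be a unit eigenvector for the eigenvalue $v^2$. In Eq. (13), take
$$a_s=f_s\sqrt{2d_m/(x_sv)},\qquad b_s=v\,a_s\operatorname{sgn}\delta.$$
This is allowed if $2d_m<x_Bv$. The shifts $\delta_s=L_s-J_s=\delta f_s^2/x_s$ give the required $l$.

The interaction energy and $\frac12\sum_sx_sb_s^2$ each equal $vd_m$. The first term of $T_s$ in Eq. (14) is at most $a_s^2/4$. Hence
$$E-l^2\le x_Ax_B(m+\delta_B-\delta_A)^2-\sum_sx_s\delta_s^2+2vd_m+\frac{d_m}{2v}.$$
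Since $x_Ax_B(\delta_B-\delta_A)^2\le\sum_sx_s\delta_s^2$ and $x_Ax_B|\delta_B-\delta_A|\le d_m$, we obtain
$$e_0(l)\le x_Ax_Bm^2+2d_m\Big[v+|m|+\frac1{4v}\Big].\tag{28}$$

*Lower bound.* An yrast state satisfies
$$e_0\ge x_Ax_B(L_B-L_A)^2+\sum_sx_sY_s,\qquad Y=\langle|\psi'-iL\psi|^2\rangle+v^2V.\tag{29}$$
We bound $Y$ by adapting two estimates familiar from the theory of GP traveling waves [14].

Let $\rho=\min|\psi|$. Going around the ring, $|\psi|$ crosses the interval $[\rho,1]$ twice. Therefore
$$Y\ge2v\big\langle\big|\eta\,|\psi|'\big|\big\rangle\ge\frac{2v}\pi\int_\rho^1(1-s)\,ds=\frac v\pi(1-\rho)^2.$$
Since $Y_s\le e_0/x_B$, both components have $\rho\ge1-\zeta$, where $\zeta=\sqrt{\pi e_0/(x_Bv)}$.

If $\zeta<1$, each component has a phase $\varphi$ and a winding number $J$, and
$$\|L\|\le|L-J|=|\langle\eta(\varphi'-L)\rangle|\le\frac{Y}{2v\rho}.$$
Thus $Y_s\ge2v(1-\zeta)\|L_s\|$. This inequality is trivially true for $\zeta\ge1$ as well.

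Now write $L_s=N_s+\delta_s$ with $N_s$ an integer and $|\delta_s|\le1/2$, and put $m=N_B-N_A$. Then $\sum_sx_s|\delta_s|\ge d_m$, and
$$x_Ax_B(L_B-L_A)^2\ge x_Ax_Bm^2-2|m|\sum_sx_s|\delta_s|.$$
Equation (29) shows that $|m|\le1+\sqrt{e_0/(x_Ax_B)}$ and that
$$e_0(l)\ge x_Ax_Bm^2+2d_m\big[v(1-\zeta)-|m|\big],\tag{30}$$
provided the bracket is nonnegative.

*Part (a).* Let $\epsilon=\sqrt{\pi S/(x_Bv)}$. The integer minimizing $S$ satisfies $|m|/v\le\epsilon$, so Eq. (28) gives the upper half of Eq. (26). For the lower half we may assume $e_0\le S$ and $2\epsilon+1/v<1$. Then $\zeta\le\epsilon$, and the integer in Eq. (30) satisfies $|m|/v\le\epsilon+1/v$. It follows that $e_0\ge S(1-2\epsilon-1/v)$.

*Part (b).* Set $l=kx_B$ and $j=k-m$. Then $d_m=\|jx_B\|$ and $k^2-m^2=j(2k-j)$. The plane wave is an yrast state exactly when $e_0=x_Ax_Bk^2$.

If $v_k=\infty$, then $d_m=0$ for some $|m|<k$. Equation (28) gives $e_0<x_Ax_Bk^2$ for every $\gamma$.

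Suppose $v_k<\infty$, and let $v$ equal the right side of Eq. (27). If $e_0<x_Ax_Bk^2$, the integer in Eq. (30) has $|m|\le k$, and $\zeta\le k\sqrt{\pi/v}$. The bracket in Eq. (30) is then at least $v-k\sqrt{\pi v}-k\ge v_k$. The definition of $v_k$ gives $e_0\ge x_Ax_Bk^2$, a contradiction. This proves finiteness and the upper bound.

Finally, suppose $2k\le v_k<\infty$, and take $v=v_k-k$. For the maximizing $j$ in Eq. (25), we have $|m|\le k-1$ and
$$0<2d_m=\frac{x_Ax_B(k^2-m^2)}{v_k}<x_Bv.$$
The bracket in Eq. (28) is smaller than $v_k$, so $e_0<x_Ax_Bk^2$. This proves the lower bound. ∎

For $x_B=p/q$ in lowest terms, Theorem 3 shows that $\gamma_k$ is finite exactly when $k\le\lfloor q/2\rfloor$, as argued in Ref. [9]. It also determines how the critical curve approaches each asymptote. If $q<2k$ and $x_B\to p/q>0$, the maximum in Eq. (25) is attained at $j=q$. Therefore
$$\gamma_k=\frac{x_A^2x_B^2\,(2k-q)^2}{4\nu\,(x_B-p/q)^2}\Big[1+O\big(|x_B-p/q|^{1/2}\big)\Big].\tag{31}$$

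For irrational $x_B$, the multiples of $x_B$ are dense modulo one, so $\max_lS(l)/v\to0$ as $\gamma\to\infty$. Equation (26) then gives the entire internal spectrum, with a relative error that vanishes uniformly in $l$.

We can also count the plane-wave yrast states at irrational $x_B$. Let $q_n\le k<q_{n+1}$ be consecutive denominators of its continued-fraction convergents. Then $\|q_nx_B\|<1/k$, and hence $v_k\ge\frac12x_Ax_Bq_nk^2$. Thus $v_k/k^2\to\infty$, and Eq. (27) gives
$$\gamma_k\sim v_k^2/\nu\qquad(k\to\infty).\tag{32}$$

Suppose that $\|jx_B\|\ge Cj^{-\beta}$ for all $j\ge1$. Then $q_n^\beta>Ck$, so $v_k$ lies between constant multiples of $k^{2+1/\beta}$ and $k^{2+\beta}$. The hypothesis holds with $\beta=1$ for quadratic irrationals, and with every $\beta>1$ for almost every $x_B$ [15]. The number $K$ of integers $k\ge1$ for which $(\phi_0,\phi_k)$ is an yrast state therefore satisfies
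$$K=\gamma^{1/6+o(1)}\qquad\text{for almost every }x_B.\tag{33}$$

By contrast, the choice $c_A=c_B=k/2$ shows that the local condition holds for all $k\le2\sqrt{\nu\gamma}$. At strong coupling, only a vanishing fraction of the locally stable plane waves are yrast states.

## V. CONCLUSIONS

We have obtained the exact phase diagram of plane-wave yrast states for $\gamma_{AA}+\gamma_{BB}\le2\gamma_{AB}$. In this regime the inequality (8) turns the local condition of Ref. [7] into a necessary and sufficient condition for global minimality. It also establishes the continuous onset and the slopes at the cusps.

The equivalence fails for every $\kappa>0$. For each $k\ge2$ it survives at small minority concentration, while at larger concentration the plane wave can appear only discontinuously. At strong coupling the thresholds are fixed by the slower sound velocity and by how well $x_B$ is approximated by rationals.

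Two questions remain open for $\kappa>0$. In the window $r_*<x_B/x_A<r^*$, we have determined the order of the transition only where $\Lambda<0$. At moderate coupling, we have bounded the discontinuous part of the critical curve but have not found it in closed form.
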